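\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vone}{\mathbf{1}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\ub}{\underline{b}}
\newcommand{\ov}[1]{\overline{#1}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\numberwithin{equation}{section}

\title{A Short Proof of Validity for a Robust Bootstrap\\ Change Point Test in High Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the change point test of Yu and Chen, which calibrates the $\ell^\infty$-norm of an anti-symmetric $U$-statistic by a jackknife multiplier bootstrap. Their main theorem bounds the calibration error by a multiple of $\{D_n^2\log^7(nd)/n\}^{1/6}$. We give a short proof of this theorem from first principles, with the same assumptions, rate and exceptional probability. When each observation is paired with its multiplier, the statistic and its bootstrap version both split into a linear sum and a degenerate double sum. One scalar martingale inequality removes both double sums and controls the bootstrap covariance, and a Lindeberg replacement handles what is left. No high-dimensional central limit theorem and no inequality for $U$-statistics or empirical processes is quoted. The same martingale inequality also yields the power bound for the test.
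\end{abstract}

\tableofcontents

\section{Introduction}

Tests for a change point that are built from pairwise comparisons can tolerate both heavy tails and a dimension far above the sample size. Let $X_1,\dots,X_n$ be independent observations in $\R^p$, let $F$ be an unknown distribution, and put $F_\theta=F(\cdot-\theta)$. The problem is to test
\[
H_0:\ X_1,\dots,X_n\sim F \qquad\text{versus}\qquad H_1:\ X_1,\dots,X_m\sim F,\quad X_{m+1},\dots,X_n\sim F_\theta,
\]
where neither $m\in\{1,\dots,n-1\}$ nor $\theta\ne0$ is known. Yu and Chen \cite{YC} choose a kernel $h:\R^p\times\R^p\to\R^d$ with $h(x,y)=-h(y,x)$, such as the vector of signs of $x-y$, and reject for large values of $\ov T_n=|T_n|_\infty$, where
\begin{equation}\label{eq:T}
T_n=c_n\sum_{1\le i<j\le n}h(X_i,X_j),\qquad c_n=n^{1/2}\binom n2^{-1}.
\end{equation}
The critical value comes from a jackknife multiplier bootstrap (JMB). Their main result \cite[Theorem~3.1]{YC} is a non-asymptotic bound on the error of this bootstrap under $H_0$. The purpose of this paper is to give a simpler proof of it.

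\subsection{Literature review and our contribution}

The proof in \cite{YC} extends the approach of \cite{Chen} for symmetric kernels. Its Gaussian approximation step quotes the high-dimensional central limit theorem \cite[Proposition~2.1]{CCK17}, a maximal inequality for degenerate $U$-processes \cite[Corollary~5.6]{CK20}, a Gaussian comparison theorem and Nazarov's inequality. Its longest part is the bootstrap step \cite[Lemma~A.1]{YC}. There the bootstrap covariance is split into matrix-valued $U$-statistics of orders three and two, and each is bounded through a concentration inequality \cite[Lemma~E.1]{Chen}, a truncation and two further maximal inequalities.

Later work has aimed at sharper or more general results. The rate for independent sums is improved in \cite{CCKK} by an iterated randomized Lindeberg method. Exchangeable pairs and maximal inequalities give Gaussian approximations for possibly degenerate $U$-statistics in \cite{IK}, and for index-dependent kernels, a class that contains \eqref{eq:T}, in \cite{Imai}. A moving-window test with anti-symmetric kernels is analyzed in \cite{LL}, again on the basis of \cite{CCK17}. We are not aware of an earlier simplification of the theorem of \cite{YC}.

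Our proof is simpler in three ways.
\begin{enumerate}
\item The covariance of the JMB is never analyzed, so no $U$-statistic of order three appears. The JMB differs from a linear bootstrap by a double sum that is degenerate in the pairs (observation, multiplier). The bound that removes the Hoeffding remainder of $T_n$ therefore removes this sum as well.
\item Both remainders and the covariance of the linear bootstrap are controlled by one scalar moment inequality, used at a single order $r\asymp\log(nd)$. It needs no symmetry of the kernel.
\item No limit or comparison theorem is quoted. We use one smoothed indicator throughout. Its first derivative handles the remainders, its second the covariance error, and its third the Lindeberg replacement.
\end{enumerate}

The contribution is this route; the individual devices are known. The smoothed indicator, the stability of its derivatives and its use with Slepian's interpolation come from \cite{CCK13,CCK15,CCK17}, and the soft maximum was combined with Lindeberg's method in \cite{Chatterjee}. Bounding the approximation error by a small multiple of itself is the idea of \cite{Bolthausen}, as used in \cite{CCK17}. Our Step~3 is a condensed form of the Lindeberg version of that argument in \cite{KMB}. Comparing a jackknife bootstrap with one built on the true H\'ajek projection appears in \cite{CK19,CK20}, and the martingale structure of degenerate $U$-statistics is classical.

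We need two standard inequalities and prove both, in a paragraph each. The first is a Rosenthal--Burkholder inequality. Constants of the required order are in \cite{Pinelis}, and our proof by Taylor expansion is in the spirit of \cite{Rio}. The second is Nazarov's inequality \cite{Nazarov,KOS}. Our proof recasts the one in \cite{CCKnote} with the conditioning used in \cite{CCK15}; see also \cite{DZ}.

Section~\ref{sec:boot} defines the bootstrap and gives the two decompositions. Section~\ref{sec:main} states the size theorem and, as a by-product, a power bound. The Appendix contains all proofs. We do not treat the variant for non-singular correlation matrices or the extensions to several change points in \cite{YC}.

\subsection{Notation}

We assume $n\ge3$ and write $X_1^n=(X_1,\dots,X_n)$. The largest absolute entry of a vector or matrix is $|\cdot|_\infty$. For real random variables, $\|\xi\|_s=(\E|\xi|^s)^{1/s}$, $\|\xi\|_{\psi_1}=\inf\{c>0:\E e^{|\xi|/c}\le2\}$, and $\rho(\xi,\xi')=\sup_t|\Prob(\xi\le t)-\Prob(\xi'\le t)|$. In $\rho(\xi,\xi'\mid X_1^n)$ the law of $\xi'$ is replaced by its conditional law given the data. The symbol $\lesssim$ hides a constant that depends at most on the number $\ub$ in (A1) below.

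For $s\ge1$ we have $\|\xi\|_s\le s\|\xi\|_{\psi_1}$, because $x^s\le(s/e)^se^x$ for $x\ge0$. A standard normal $\xi$ satisfies $s^{1/2}\lesssim\|\xi\|_s\le s^{1/2}$. We also use the elementary bounds
\begin{equation}\label{eq:max}
\Big\|\max_{k\le N}|\xi_k|\Big\|_r\le e\max_{k\le N}\|\xi_k\|_r\quad\text{if }N\le e^r,\qquad\qquad \Prob\big(|\xi|>e\|\xi\|_r\big)\le e^{-r}.
\end{equation}

\section{Bootstrap calibration}\label{sec:boot}

Take independent standard normal multipliers $e_1,\dots,e_n$, independent of the data. The JMB statistic of \cite{YC} is
\[
T_n^\sharp=c_n\sum_{i<j}e_i\,h(X_i,X_j),\qquad \ov T_n^\sharp=|T_n^\sharp|_\infty .
\]
Its conditional quantile function is $\hat q(\alpha)=\inf\{t:\Prob(\ov T_n^\sharp\le t\mid X_1^n)\ge\alpha\}$. The test of level $\alpha$ rejects when $\ov T_n>\hat q(1-\alpha)$.

Suppose that $H_0$ holds, and let $X,X'\sim F$ be independent. Put $g(x)=\E h(x,X)$ and $\Gamma=\Cov(g(X))$. Anti-symmetry gives $\E h(X,y)=-g(y)$ and $\E g(X)=0$. With the weights $a_i=c_n(n+1-2i)$ and $a_i^\sharp=c_n(n-i)$, we have
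\begin{align}
T_n&=\underbrace{\sum_{i=1}^na_i\,g(X_i)}_{L_n}+\underbrace{c_n\sum_{i<j}\{h(X_i,X_j)-g(X_i)+g(X_j)\}}_{R_n},\label{eq:dec}\\
T_n^\sharp&=\underbrace{\sum_{i=1}^na_i^\sharp e_i\,g(X_i)}_{L_n^\sharp}+\underbrace{c_n\sum_{i<j}e_i\{h(X_i,X_j)-g(X_i)\}}_{R_n^\sharp}.\label{eq:decsharp}
\end{align}
The first line is the Hoeffding decomposition used in \cite{YC}. The two remainders have the same structure in the independent pairs $\zeta_i=(X_i,e_i)$: the $(i,j)$ summand is \emph{degenerate}, meaning that it has conditional mean zero given $\zeta_i$ and also given $\zeta_j$. For $R_n^\sharp$, the first property is the definition of $g$, and the second holds because $\E e_i=0$.

The linear parts have nearly the same covariance. Indeed, direct computation gives
\begin{equation}\label{eq:weights}
\sum_{i=1}^na_i^2=\frac{4(n+1)}{3(n-1)}=\sum_{i=1}^n(a_i^\sharp)^2+\frac2{n-1},\qquad |a_i|,|a_i^\sharp|\le\frac2{n^{1/2}},\qquad 2\le n^{3/2}c_n\le3 .
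\end{equation}

\section{Theoretical properties}\label{sec:main}

\subsection{Size validity}

The assumptions are those of \cite{YC}. For some $\ub>0$ and $D_n\ge1$, and for every $k=1,\dots,d$:
\begin{itemize}
\item[(A1)] $\E g_k(X)^2\ge\ub^2$;
\item[(A2)] $\E|h_k(X,X')|^{2+\ell}\le D_n^\ell$ for $\ell=1,2$;
\item[(A3)] $\|h_k(X,X')\|_{\psi_1}\le D_n$.
\end{itemize}
Write
\[
\varpi_n=\left\{\frac{D_n^2\log^7(nd)}{n}\right\}^{1/6}.
\]

\begin{thm}[Size under $H_0$; Theorem 3.1 of \cite{YC}]\label{thm:size}
Assume $H_0$ and (A1)--(A3). Let $K>0$, and let $\gamma\in(0,e^{-1})$ satisfy $\log(1/\gamma)\le K\log(nd)$. There is a constant $C=C(\ub,K)$ such that, with probability at least $1-\gamma$,
\begin{equation}\label{eq:main}
\rho(\ov T_n,\ov T_n^\sharp\mid X_1^n)\le C\varpi_n .
\end{equation}
Moreover,
\begin{equation}\label{eq:size}
\sup_{\alpha\in(0,1)}\big|\Prob(\ov T_n\le\hat q(\alpha))-\alpha\big|\le C\varpi_n+\gamma .
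\end{equation}
\end{thm}

\begin{rmk}[Asymptotic size]
Taking $\gamma=1/(nd)$ shows that the left side of \eqref{eq:size} tends to zero whenever $\varpi_n\to0$. For bounded $D_n$ this is the condition $\log d=o(n^{1/7})$ in the last sentence of \cite[Theorem~3.1]{YC}. A restriction on $D_n$ is implicit there and cannot be dropped. For example, take $h(x,y)=x-y$ in a fixed dimension, with coordinates equal to $\pm n$ with probability $1/(2n^2)$ each and to zero otherwise. Then (A1)--(A3) hold with $\ub=1$ and $D_n=8n$, but $\ov T_n=\hat q(\alpha)=0$ with probability tending to one. \qed
\end{rmk}

\subsection{Power analysis}

Under $H_1$ the signal is $\theta_h=\E h(X,X'+\theta)$. We need two of the conditions that \cite{YC} imposes on the alternative, and we keep their labels:
\begin{itemize}
\item[(B1)] $h(x+c,y+c)=h(x,y)$ for all $x,y,c\in\R^p$;
\item[(B3)] $\|h_k(X,X'+\theta)-\theta_{h,k}\|_{\psi_1}\le D_n$ for every $k=1,\dots,d$.
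\end{itemize}

\begin{thm}[Power under $H_1$]\label{thm:power}
Assume $H_1$, (A3), (B1) and (B3), and let $\alpha\in(0,1)$. There is an absolute constant $K_0$ such that, if $m\ge8\log(2d/\alpha)$ and
\begin{equation}\label{eq:signal}
m(n-m)|\theta_h|_\infty>K_0D_nn^{3/2}\log^{1/2}(nd/\alpha),
\end{equation}
then $\Prob(\ov T_n>\hat q(1-\alpha))\ge1-3\varpi_n$.
\end{thm}

\begin{rmk}[Comparison with the original power bound]
Theorem~3.3 of \cite{YC} has an extra term in \eqref{eq:signal} and assumes $\min(m,n-m)\ge K'\log^{5/2}(nd)$ for a large enough $K'$. It follows from Theorem~\ref{thm:power} with $K'=8\log(e/\alpha)$, so the two-sample inequalities of \cite[Lemmas~A.2--A.6]{YC} are not needed. Some dependence of $K'$ on $\alpha$ is unavoidable. By the Cauchy--Schwarz inequality, $T_{nk}^2\le n\operatorname{Var}(T_{nk}^\sharp\mid X_1^n)$, so the test never rejects when $\alpha<\Prob(e_1^2>n)$. \qed
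\end{rmk}

\appendix

\section{Proofs}

\subsection{Proof of main results}

The only auxiliary results are the moment bounds of Lemma~\ref{lem:moment} and the anti-concentration bound of Lemma~\ref{lem:nazarov}. Both are stated and proved in Section~\ref{sec:lemmas}.

\begin{proof}[Proof of Theorem~\ref{thm:size}]
Replace $h$ by the $\R^{2d}$-valued kernel $(h,-h)$. The assumptions are unchanged, and $\ov T_n$ and $\ov T_n^\sharp$ become the largest coordinates of $T_n$ and $T_n^\sharp$. Accordingly we write $\ov x=\max_kx_k$ for $x\in\R^{2d}$. By Jensen's inequality, (A2) and (A3) also hold with $g_k(X)$ in place of $h_k(X,X')$. Set
\[
r=(K+3)\log(nd),\qquad \varepsilon=\Big(\frac{AD_nr^2}{n^{1/2}}\Big)^{1/3},\qquad \beta=\frac r\varepsilon,\qquad \eta=\varepsilon r^{1/2}.
\]
The constant $A=A(\ub)\ge6$ is chosen in Step~3, and the constants hidden in $\lesssim$ do not depend on it. Since $\eta=A^{1/3}(K+3)^{7/6}\varpi_n$, we may assume $\eta\le1$. Then
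\begin{equation}\label{eq:small}
3\le r\le n,\qquad n^{-1}\le\varepsilon\le\eta\le1,\qquad D_nr^{5/2}n^{-1/2}\le\varepsilon^2\eta\le1 .
\end{equation}
Let $G_1,\dots,G_n\sim N(0,\Gamma)$ be independent of each other and of everything else. We compare both statistics with $Z=\sum_ia_iG_i$. By (A1), \eqref{eq:weights} and Lemma~\ref{lem:nazarov},
\begin{equation}\label{eq:anti}
\sup_t\Prob(t<\ov Z\le t+6\varepsilon)\lesssim\eta .
\end{equation}

\medskip\noindent\underline{\it Step 1. Smoothing.}
Let $M(x)=\beta^{-1}\log\sum_ke^{\beta x_k}$, so that $\ov x\le M(x)\le\ov x+\varepsilon$. Fix a smooth function $\chi:\R\to[0,1]$ that equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$. Define
\[
\Psi_t(x)=\chi\Big(\frac{M(x)-t}\varepsilon\Big),\qquad \delta(U,U')=\sup_t|\E\Psi_t(U)-\E\Psi_t(U')| ,
\]
and write $\delta^\sharp$ for the same distance between conditional laws given $X_1^n$. We have $\vone(\ov x\le t)\le\Psi_t(x)\le\vone(\ov x\le t+2\varepsilon)$. With \eqref{eq:anti}, this gives for every random vector $U$
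\begin{equation}\label{eq:unsmooth}
\rho(\ov U,\ov Z)\lesssim\delta(U,Z)+\eta .
\end{equation}

The gradient of $M$ is the probability vector $\pi_k(x)=e^{\beta x_k}/\sum_le^{\beta x_l}$, and its Hessian is $\beta\{\operatorname{diag}(\pi)-\pi\pi^T\}$. Along a direction $v$, the first three derivatives of $M$ are the mean, $\beta$ times the variance, and $\beta^2$ times the third central moment of $(v_k)$ under $\pi$. The derivatives of $\chi$ vanish outside $(1,2)$. So the chain rule and Jensen's inequality give
\begin{gather}
\sum_k|\partial_k\Psi_t|\lesssim\varepsilon^{-1},\qquad\sum_{k,l}|\partial_k\partial_l\Psi_t|\lesssim r\varepsilon^{-2},\label{eq:d12}\\
|\partial_v^3\Psi_t(x)|\lesssim r^2\varepsilon^{-3}\,\vone(t<\ov x\le t+2\varepsilon)\sum_k\pi_k(x)|v_k|^3 .\label{eq:d3}
\end{gather}

\medskip\noindent\underline{\it Step 2. The two remainders.}
In each coordinate, the summands of $R_n/c_n$ and $R_n^\sharp/c_n$ are degenerate, and by (A3) their $L^r$-norms are at most $3r^{3/2}D_n$. Lemma~\ref{lem:moment}(ii), \eqref{eq:max} and \eqref{eq:small} yield
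\[
\big\||R_n|_\infty\big\|_r+\big\||R_n^\sharp|_\infty\big\|_r\lesssim c_n\cdot rn\cdot r^{3/2}D_n\lesssim\varepsilon\eta .
\]
By \eqref{eq:d12}, $|\Psi_t(x)-\Psi_t(y)|\lesssim|x-y|_\infty/\varepsilon$. Hence
\begin{equation}\label{eq:rem}
\delta(T_n,L_n)\lesssim\eta,\qquad\|\delta^\sharp(T_n^\sharp,L_n^\sharp)\|_r\lesssim\varepsilon^{-1}\big\|\E[\,|R_n^\sharp|_\infty\mid X_1^n]\big\|_r\lesssim\eta .
\end{equation}

\medskip\noindent\underline{\it Step 3. Gaussian approximation.}
Let $S_i=\sum_{j\le i}a_jg(X_j)+\sum_{j>i}a_jG_j$, so that $S_0=Z$ and $S_n=L_n$. Put $\delta_*=\max_i\delta(S_i,Z)\le1$. Fix $i\ge1$ and $t$, and let
\[
W=S_i-a_ig(X_i)=S_{i-1}-a_iG_i .
\]
Let $V$ be either $a_ig(X_i)$ or $a_iG_i$. In both cases $V$ is independent of $W$, and
\[
\E|V_k|^3\lesssim D_nn^{-3/2},\qquad \beta\|V_k\|_r\le2\beta rD_nn^{-1/2}=2\varepsilon^2/A\le1/3 .
\]
The second bound implies
\begin{equation}\label{eq:tail}
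\Prob(|V|_\infty>\varepsilon)\le\E(\beta|V|_\infty)^r\le2d\,3^{-r}\le n^{-2}.
\end{equation}

Expand $\Psi_t(W+V)$ around $W$ to second order. The Taylor polynomial has the same expectation for both choices of $V$, because their means and covariances agree. The remainder is at most
\[
\sup_{0\le s\le1}|\partial_V^3\Psi_t(W+sV)|\lesssim r^2\varepsilon^{-3}\,\vone(t-\varepsilon<\ov W\le t+3\varepsilon)\sum_k\pi_k(W)|V_k|^3+(\beta|V|_\infty)^r .
\]
Indeed, if $\beta|V|_\infty\le1$, then $|V|_\infty\le\varepsilon$ and $\pi_k(W+sV)\le e^2\pi_k(W)$, so \eqref{eq:d3} gives the first term. Otherwise the right side of \eqref{eq:d3} is at most $(\beta|V|_\infty)^3\le(\beta|V|_\infty)^r$. Now take expectations, using independence, $\sum_k\pi_k=1$ and $r^2\varepsilon^{-3}D_nn^{-3/2}=1/(An)$:
\[
|\E\Psi_t(S_i)-\E\Psi_t(S_{i-1})|\lesssim\frac1{An}\,\Prob(t-\varepsilon<\ov W\le t+3\varepsilon)+n^{-2}.
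\]
By \eqref{eq:tail}, and then \eqref{eq:anti} and \eqref{eq:unsmooth}, the probability on the right is at most
\[
\Prob(t-2\varepsilon<\ov S_i\le t+4\varepsilon)+n^{-2}\lesssim\delta_*+\eta .
\]
Summing over $i$ gives $\delta_*\le C_0\{(\delta_*+\eta)/A+n^{-1}\}$ with $C_0=C_0(\ub)$. Choose $A=\max(6,2C_0)$. Then $\delta_*\le\eta+2C_0/n\lesssim\eta$, and \eqref{eq:unsmooth} and \eqref{eq:rem} give
\begin{equation}\label{eq:GA}
\rho(\ov T_n,\ov Z)\lesssim\eta .
\end{equation}

\medskip\noindent\underline{\it Step 4. Bootstrap approximation.}
Given the data, $L_n^\sharp$ and $Z$ are independent centered Gaussian vectors. By \eqref{eq:weights}, their covariance matrices differ by
\[
\Delta=\sum_{i=1}^n(a_i^\sharp)^2\{g(X_i)g(X_i)^T-\Gamma\}-\frac2{n-1}\Gamma .
\]
In each entry, the summands are independent and centered, with $L^2$-norms $\lesssim D_n/n$ by (A2) and $L^r$-norms $\lesssim r^2D_n^2/n$ by (A3). Also $|\Gamma|_\infty\le D_n$. Lemma~\ref{lem:moment}(i), \eqref{eq:max} and \eqref{eq:small} yield
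\[
\big\||\Delta|_\infty\big\|_r\lesssim D_n(r/n)^{1/2}+r^3D_n^2/n\lesssim D_n(r/n)^{1/2}\le\varepsilon^2\eta/r .
\]
For $U_s=s^{1/2}L_n^\sharp+(1-s)^{1/2}Z$ and $0<s<1$, Gaussian integration by parts gives
\[
\frac{d}{ds}\E[\Psi_t(U_s)\mid X_1^n]=\frac12\sum_{k,l}\Delta_{kl}\,\E[\partial_k\partial_l\Psi_t(U_s)\mid X_1^n].
\]
So $\delta^\sharp(L_n^\sharp,Z)\lesssim r\varepsilon^{-2}|\Delta|_\infty$ by \eqref{eq:d12}, and therefore $\|\delta^\sharp(L_n^\sharp,Z)\|_r\lesssim\eta$. Combine this with \eqref{eq:rem}, and apply \eqref{eq:unsmooth} to the conditional law of $T_n^\sharp$. We obtain $\|\rho(\ov Z,\ov T_n^\sharp\mid X_1^n)\|_r\lesssim\eta$.

By \eqref{eq:max} and \eqref{eq:GA}, there are a number $\kappa\lesssim\eta$ and an event $E$ with $\Prob(E)\ge1-e^{-r}\ge1-\gamma$ such that
\[
\rho(\ov T_n,\ov Z)\le\kappa,\qquad\text{and}\qquad\rho(\ov Z,\ov T_n^\sharp\mid X_1^n)\le\kappa\ \text{ on }E .
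\]
The triangle inequality proves \eqref{eq:main}.

\medskip\noindent\underline{\it Step 5. Error in size.}
The distribution function $H$ of $\ov Z$ is continuous, so $|H(\hat q(\alpha))-\alpha|\le\kappa$ on $E$. As $H$ is non-decreasing,
\[
\Prob(H(\ov T_n)<\alpha-\kappa)-\gamma\le\Prob(\ov T_n\le\hat q(\alpha))\le\Prob(H(\ov T_n)\le\alpha+\kappa)+\gamma .
\]
The outer events say that $\ov T_n$ lies in a half-line, so replacing $\ov T_n$ by $\ov Z$ changes their probabilities by at most $\kappa$. Since $H(\ov Z)$ is uniform on $(0,1)$, the middle probability is within $2\kappa+\gamma$ of $\alpha$. This proves \eqref{eq:size}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:power}]
Here $h$ is the original $\R^d$-valued kernel, and all constants are absolute. Let $r=3\log(nd)$. We may assume $r^4\le n$, since otherwise $3\varpi_n>1$. The coordinates of $w_{ij}=h(X_i,X_j)-\theta_h\vone(i\le m<j)$, $i<j$, are centered and have $\psi_1$-norm at most $D_n$. With $\mu=c_nm(n-m)\theta_h$,
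\[
T_n=\mu+Q,\qquad T_n^\sharp=\frac\mu m\sum_{i\le m}e_i+Q^\sharp,\qquad\text{where}\quad Q=c_n\sum_{i<j}w_{ij},\quad Q^\sharp=c_n\sum_{i<j}e_iw_{ij}.
\]

Let $u_{ij}$ be the $k$th coordinate of $w_{ij}$, or of $e_iw_{ij}$. Subtracting $\E[u_{ij}\mid\zeta_i]+\E[u_{ij}\mid\zeta_j]$ leaves a degenerate term with $L^r$-norm at most $3r^{3/2}D_n$. Grouped by the conditioning variable, the subtracted terms form $n$ independent centered variables, with $L^2$-norms at most $2nD_n$ and $L^r$-norms at most $nr^{3/2}D_n$. The two parts of Lemma~\ref{lem:moment} give
\[
\|Q_k\|_r+\|Q_k^\sharp\|_r\lesssim D_nr^{1/2}+D_nr^{5/2}n^{-1/2}\lesssim D_nr^{1/2}.
\]
Given the data, $Q_k^\sharp$ is centered normal with some standard deviation $\sigma_k$. Thus $\|\sigma_k\|_r=\|Q_k^\sharp\|_r/\|e_1\|_r\lesssim D_n$.

By \eqref{eq:max}, with probability at least $1-2e^{-r}\ge1-3\varpi_n$ we have $|Q|_\infty\le CD_nr^{1/2}$ and $\max_k\sigma_k\le CD_n$. On this event $\ov T_n\ge|\mu|_\infty-CD_nr^{1/2}$, while the Gaussian tail bound and a union bound give
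\[
\hat q(1-\alpha)\le\big(m^{-1/2}|\mu|_\infty+CD_n\big)\{2\log(2d/\alpha)\}^{1/2}\le\tfrac12|\mu|_\infty+CD_n\{2\log(2d/\alpha)\}^{1/2}.
\]
By \eqref{eq:signal}, $|\mu|_\infty>2K_0D_n\log^{1/2}(nd/\alpha)$. So the test rejects on this event if $K_0$ is large enough.
\end{proof}

\subsection{Proof of lemmas in theorems}\label{sec:lemmas}

\begin{lem}[Moments of single and double sums]\label{lem:moment}
Let $\max(3,\log n)\le r\le n$. The following bounds hold with absolute constants.
\begin{itemize}
\item[(i)] If $\xi_1,\dots,\xi_n$ are independent centered real random variables, then
\[
\Big\|\sum_i\xi_i\Big\|_r\lesssim(rn)^{1/2}\max_i\|\xi_i\|_2+r\max_i\|\xi_i\|_r .
\]
\item[(ii)] Let $\zeta_1,\dots,\zeta_n$ be independent. For $i<j$, let $u_{ij}$ be a real function of $(\zeta_i,\zeta_j)$ with $\E[u_{ij}\mid\zeta_i]=\E[u_{ij}\mid\zeta_j]=0$. Then
\[
\Big\|\sum_{i<j}u_{ij}\Big\|_r\lesssim rn\max_{i<j}\|u_{ij}\|_r .
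\]
\end{itemize}
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:moment}]
Let $\xi_1,\dots,\xi_n\in L^r$ be martingale differences for a filtration $(\mathcal F_i)_{i\ge0}$, with partial sums $P_i$ and $P_0=0$. Put $v_i=\|\E[\xi_i^2\mid\mathcal F_{i-1}]\|_{r/2}$. We claim that
\begin{equation}\label{eq:rosenthal}
\|P_i\|_r^2\le y_i:=er\sum_{j\le i}v_j+r^2\Big(\sum_{j\le n}\E|\xi_j|^r\Big)^{2/r},\qquad 0\le i\le n .
\end{equation}
For real $x,z$, the quantity $(|x|+|z|)^{r-2}$ is at most $e|x|^{r-2}$ if $(r-1)|z|\le|x|$, and at most $(r|z|)^{r-2}$ otherwise. So Taylor's formula gives
\[
|x+z|^r\le|x|^r+r|x|^{r-2}xz+\tfrac12er^2|x|^{r-2}z^2+r^r|z|^r .
\]
Take $x=P_{j-1}$ and $z=\xi_j$; the linear term then has mean zero. If \eqref{eq:rosenthal} holds at $j-1$, H\"older's inequality and the convexity of $y\mapsto y^{r/2}$ give
\[
\E|P_j|^r-\E|P_{j-1}|^r-r^r\E|\xi_j|^r\le\tfrac r2\,y_{j-1}^{r/2-1}\cdot erv_j\le y_j^{r/2}-y_{j-1}^{r/2}.
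\]
Sum over $j\le i$ and use $y_0^{r/2}=r^r\sum_{j\le n}\E|\xi_j|^r$. This proves \eqref{eq:rosenthal} by induction on $i$.

Part (i) follows because $n^{1/r}\le e$ and, under independence, $v_i=\|\xi_i\|_2^2$. In general $v_i\le\|\xi_i\|_r^2$. Since $r\le n$, every sum of at most $n$ martingale differences therefore satisfies
\[
\Big\|\sum_i\xi_i\Big\|_r\lesssim(rn)^{1/2}\max_i\|\xi_i\|_r .
\]
Part (ii) is this bound applied twice. For fixed $j$, the variables $u_{ij}$, $i<j$, are martingale differences for $\sigma(\zeta_j,\zeta_1,\dots,\zeta_i)$. Their sums $\sum_{i<j}u_{ij}$, indexed by $j$, are martingale differences for $\sigma(\zeta_1,\dots,\zeta_j)$.
\end{proof}

\begin{lem}[Nazarov's inequality]\label{lem:nazarov}
Let $Z$ be a centered Gaussian vector in $\R^N$ whose coordinates have standard deviations $\sigma_k\ge\ub$. For all $t\in\R$ and $s>0$,
\[
\Prob\Big(t<\max_kZ_k\le t+\ub s\Big)\le s\big\{(2\log N)^{1/2}+3\big\}.
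\]
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:nazarov}]
We may assume $s\le1$. Let $\varphi$ and $\Phi$ be the standard normal density and distribution function. Put $\tau=(2\log N)^{1/2}$, $Y_k=Z_k/\sigma_k$ and $t_k=t/\sigma_k$. Let $B_k$ be the event that $k$ is the first index that maximizes $Y_k-t_k$. The event in the lemma forces this maximum into $(0,s]$, so its probability is at most
\[
\sum_k\Prob(B_k,\ t_k<Y_k\le t_k+s).
\]
A term with $t_k>\tau$ is at most $s\varphi(\tau)\le s/N$. For a term with $t_k\le\tau$, condition on the vector $(Y_j-\Cov(Y_j,Y_k)Y_k)_{j}$, which is independent of $Y_k$. Each $Y_k-Y_j$ is then a non-decreasing function of $Y_k$. So, up to a null set, $B_k=\{Y_k>y\}$ for some $y\in[-\infty,\infty]$. For $y<x\le\tau+1$, the usual bound on Mills' ratio gives
\[
\varphi(x)\le\{1+\max(x,0)\}\{1-\Phi(x)\}\le(\tau+2)\{1-\Phi(y)\}.
\]
Integrate over $x\in(t_k,t_k+s]$ with $x>y$, and remove the conditioning. The term is then at most $s(\tau+2)\Prob(B_k)$. The lemma follows because $\sum_k\Prob(B_k)=1$.
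\end{proof}

\end{document}
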